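\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{{\cal C}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Almost-tiling the plane by ellipses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
K.~Kuperberg, W.~Kuperberg, Matou\v sek and Valtr proved that for each
$\lambda>1$ some periodic, locally finite packing of ellipses becomes a
covering of the plane when every ellipse is enlarged by the factor $\lambda$.
We derive this from one dissection of a triangle and the compactness of a
square. We also give a short proof that discs of bounded radius admit no such
packings for $\lambda$ near $1$, with a better constant and in every dimension
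$d\ge2$.
\end{abstract}

\section{Introduction}

Convex bodies in $\R^d$ are {\em non-overlapping\/} if no two of them share an
interior point, and a family of non-overlapping bodies is a {\em packing}.
The {\em $\lambda$-enlargement\/} of a body $C$ with center of symmetry $c$ is
$c+\lambda(C-c)$. A packing is enlarged by enlarging each of its members.

B\'ar\'any~\cite{B} asked whether, for $\lambda>1$ arbitrarily close to $1$,
the plane can be covered by the $\lambda$-enlargement of a packing of ellipses
of diameter at most $1$. K.~Kuperberg, W.~Kuperberg, Matou\v sek and
Valtr~\cite{KKMV} showed that it can. Our purpose is to give a simpler proof
of their theorem.

\begin{theorem}\label{t:ell}
Given $\lambda>1$, the plane admits a periodic, locally finite packing of
ellipses of diameter at most $1$ such that every point lies in the
$\lambda$-enlargement of one of the ellipses.
\end{theorem}

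The same authors showed that discs behave differently: if their radii are at
most $1$ and $\lambda=1+10^{-5}$, then every square of side $4$ has an
uncovered point. We prove a stronger statement.

\begin{theorem}\label{t:discs}
Let $d\ge2$, and let $\CC$ be a packing in $\R^d$ of balls of radius at most
$1$. Every ball of radius $6/5$ contains a point not covered by the
$(1+5\cdot10^{-5})$-enlargement of $\CC$.
\end{theorem}

\heading{Remarks. }
The only earlier proofs we know of are those in~\cite{KKMV}. Two ideas in
Section~2 come from there: replacing the ellipse by a circumscribed polygon,
and filling a triangle with such polygons from the apex toward the base.
In~\cite{KKMV} the filling is done by an algorithm that treats a tallest
remaining triangle at each step and is shown to stop near the base. A second
dissection, around a special initial tile, is then needed to put all the bases
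inside a region that is already covered.

The new observation is that the bases need no attention. Two triangles
{\em with their bases deleted\/} form a half-open square, and the translates of
this square already contain every point of the plane. So we let the filling
run forever, obtain an exact tiling of the plane, and leave all questions of
finiteness to compactness. This removes the initial tile, the second dissection
and the algorithm. It does not give the estimates for the number and sizes of
the ellipses that are mentioned in a remark in~\cite{KKMV}.

For Theorem~\ref{t:discs} we avoid the balls one scale at a time, as
in~\cite{KKMV} and in Schmidt's games~\cite{S}. A connectedness argument
replaces the analysis of squares and crescents in~\cite{KKMV}, where an
extension to higher dimensions is announced without proof. Sections 2 and 3 are
independent of each other, and neither uses a result of~\cite{KKMV}.

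\section{Almost-tiling by ellipses}

Fix $\lambda>1$. Let $P$ be a regular $(2m+1)$-gon, with $m\ge2$ so large that
$P$ lies in the interior of the $\lambda$-enlargement of its inscribed disc.
A {\em tile\/} is an image of $P$ under an invertible affine map. Such maps
commute with enlargement, so:

\medskip
(1) Every tile contains an ellipse whose $\lambda$-enlargement contains the
tile in its interior.

\begin{lemma}\label{l:tri}
If $B$ is a side of a triangle $T$, then $T\setminus B$ can be covered by
non-overlapping tiles contained in $T$.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!15] (0,2.110)--(0.868,1.692)--(1.082,0.753)--(0.482,0)
  --(-0.482,0)--(-1.082,0.753)--(-0.868,1.692)--cycle;
\draw (-4.381,0)--(0,2.110)--(4.381,0)--cycle;
\draw (0.868,1.692)--(1.254,0) (1.082,0.753)--(0.482,0);
\draw (-0.868,1.692)--(-1.254,0) (-1.082,0.753)--(-0.482,0);
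\node at (0,1) {$P$};
\node[above] at (0,2.110) {$v_0$};
\node[above right] at (0.868,1.692) {$v_1$};
\node[right] at (1.082,0.753) {$v_2$};
\node[below] at (4.381,0) {$b_1$};
\node[below] at (1.254,0) {$b_2$};
\node[below] at (0.3,0) {$v_3{=}b_3$};
\node[below] at (-2.7,0) {$B$};
\draw (5.2,2)--(5.2,0)--(7.2,0) (5.2,0)--(7.2,2);
\draw[dashed] (5.2,2)--(7.2,2)--(7.2,0);
\end{tikzpicture}
\caption{The dissection for $m=3$, and the half-open square.}
\end{figure}

\heading{Proof. }
All pairs $(T,B)$ are affinely equivalent, so we may choose a convenient one.
Stand $P$ on one of its sides on a horizontal line $L$. Having an odd number of
sides, $P$ has a single top vertex $v_0$. Let $T$ be bounded by $L$ and by the
lines of the two sides at $v_0$, and let $B=T\cap L$ (Fig.~1).

Let $v_0,v_1,\dots,v_m$ be the vertices of $P$ going down on the right, and let
the line $v_{i-1}v_i$ meet $L$ at $b_i$. For $i=1,\dots,m-1$ in turn, cut along
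$v_ib_{i+1}$. This cut contains the side $v_iv_{i+1}$ of $P$ and removes the
corner triangle $v_ib_ib_{i+1}$. After the same cuts on the left, what remains
is $P$. If $\mu<1$ is the ratio of the heights of $v_1$ and $v_0$ above $L$, we
have shown:

\medskip
(2) $T$ splits into one tile and finitely many triangles, each with a side on
$L$ and at most $\mu$ times as high as $T$.
\medskip

By affine equivalence, (2) holds with the same $\mu$ for each of the new
triangles. Split all of them, then all the resulting triangles, and so on. If
$T$ has height $h$, the triangles left after $k$ rounds lie within distance
$\mu^kh$ of $L$. Hence every point of $T\setminus B$ eventually lies in a
tile.\qed

\heading{Proof of Theorem~\ref{t:ell}. }
Cut the square $[0,1]^2$ along the diagonal $x=y$. Apply Lemma~\ref{l:tri} to
the upper triangle with its side on $y=1$, and to the lower triangle with its
side on $x=1$. The resulting tiles lie in $[0,1]^2$, do not overlap, and cover
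$[0,1)^2$. Their integer translates therefore do not overlap and cover every
point of the plane.

Replace each tile by its ellipse from (1), using translated ellipses for
translated tiles. This gives a $\mathbb Z^2$-periodic packing, and the
interiors of the enlarged ellipses cover the plane. By compactness, finitely
many of these interiors cover $[0,1]^2$. Keep only the corresponding ellipses
and their integer translates. They form a periodic, locally finite packing
whose $\lambda$-enlargement covers the plane. Each ellipse lies in a unit
square, so scaling by $1/2$ makes all diameters less than $1$.\qed

\heading{Remark. }
The dissection needs only that $P$ is convex and has a single top vertex when
it stands on a suitable side. Every centrally symmetric convex domain $K$ lies
in such a polygon that is interior to the $\lambda$-enlargement of $K$. Thus the
proof also covers Talata's extension, recorded in~\cite{KKMV}, from ellipses to
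affine images of $K$.

\section{Packings with balls}

Let $\CC$ be as in Theorem~\ref{t:discs}. We call its balls {\em members}, and
we write $X$ for the set of points interior to no member. The boundary of each
member lies in $X$, so:

\medskip
(3) A point interior to no member of radius greater than $s$ is within distance
$s$ of a point of $X$.
\medskip

Put $s_k=30^{-k}$. Call a point $x\in X$ {\em $k$-safe\/} if every member of
radius greater than $s_k$ is at distance at least $s_k/5$ from $x$, with at most
one exception, and the exceptional member, if there is one, has radius at most
$s_{k-1}$. Every point of $X$ is $0$-safe.

\begin{lemma}\label{l:step}
Within distance $\frac{22}5s_{k+1}$ of any $k$-safe point $x$ there is a
$(k+1)$-safe point $x'$.
\end{lemma}

\heading{Proof. }
Choose the unit of length so that $s_{k+1}=5$ and $s_k=150$, and call a member
{\em large\/} if its radius exceeds $5$. We need a point $x'\in X$ with
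$|x-x'|\le22$ whose distance from each large member is at least $1$, except
possibly for one member of radius at most $150$.

\medskip\noindent
{\em Case 1: no member with radius in $(5,150]$ is within distance $12$ of $x$.}
Since $x$ is $k$-safe and $12<30$, at most one large member is within distance
$12$ of $x$. Move from $x$ by distance $6$ directly away from the center of this
member, or in any direction if there is none. The point reached is at distance
at least $6$ from all large members. By (3), some $x'\in X$ is within distance
$5$ of it, and this $x'$ is as required.

\medskip\noindent
{\em Case 2: a member $C$ of radius $r\in(5,150]$ is at distance $u\le12$ from
$x$.} Let $c$ be its center, write $x=c+(r+u)e$ with $|e|=1$, and consider the
cap
\[
\Gamma=\{p\in\partial C:\ \langle p-c,e\rangle\ge r-1\}\subset X .
\]
Every $p\in\Gamma$ satisfies
\[
|x-p|^2\le(r+u)^2+r^2-2(r+u)(r-1)=u^2+2(r+u)\le468<22^2 .
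\]
For each large member $D\ne C$, let $N_D$ be the open ball of points at distance
less than $1$ from $D$. It suffices to find $x'\in\Gamma$ outside all the
$N_D$. As $d\ge2$, the cap is connected. So it is enough to show that no $N_D$
contains $\Gamma$ and that no two of them meet on $\Gamma$.

If $N_D$ contained $\Gamma$, then by convexity it would contain $c+(r-1)e$. But
the unit ball about this point lies in $C$, so $D$ would overlap $C$.

If $p\in\Gamma\cap N_D\cap N_{D'}$ with $D\neq D'$, then $C,D,D'$ contain balls
of radius $5$ whose centers $a_1,a_2,a_3$ are within distances $5,6,6$ of $p$.
These balls do not overlap, and we reach the contradiction
\[
300\le\sum_{i<j}|a_i-a_j|^2
=3\sum_i|a_i-p|^2-\Bigl|\sum_i(a_i-p)\Bigr|^2\le3(25+36+36)=291 .
\]
(This estimate is a case of Blichfeldt's inequality~\cite{Bl}.)\qed

\heading{Proof of Theorem~\ref{t:discs}. }
Let $o$ be the center of the given ball of radius $6/5$. By (3), some
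$x_0\in X$ has $|x_0-o|\le1$. Starting from $x_0$, Lemma~\ref{l:step} produces
$k$-safe points $x_k$ converging to a point $y$, with
\[
|y-x_k|\le\frac{22}5\sum_{j>k}s_j=\frac{22}{145}\,s_k .
\]
In particular, $|y-o|<6/5$. Given a member $C$ of radius $r$, choose $k\ge2$
with $s_{k-1}<r\le s_{k-2}$. Then $C$ is too big to be the exception for $x_k$,
and so its distance from $y$ is at least
\[
\Bigl(\frac15-\frac{22}{145}\Bigr)s_k\ \ge\ \frac7{145}\cdot\frac r{900}
\ >\ 5\cdot10^{-5}\,r .
\]
Hence $y$ lies in none of the enlarged members.\qed

\begin{thebibliography}{9}

\bibitem{B}
I.~B\'ar\'any, Problem 1, Auburn Geometry Mini-workshop, Auburn University,
October 1997.

\bibitem{Bl}
H.~F.~Blichfeldt, The minimum value of quadratic forms, and the closest packing
of spheres, {\em Math. Ann.} {\bf 101} (1929), 605--608.

\bibitem{KKMV}
K.~Kuperberg, W.~Kuperberg, J.~Matou\v sek and P.~Valtr, Almost-tiling the
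plane by ellipses, {\em Discrete Comput. Geom.} {\bf 22} (1999), 367--375;
arXiv:math/9804040.

\bibitem{S}
W.~M.~Schmidt, On badly approximable numbers and certain games,
{\em Trans. Amer. Math. Soc.} {\bf 123} (1966), 178--199.

\end{thebibliography}

\end{document}
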